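# Which Liouvillian braids force information backflow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit in a Lorentzian reservoir has a twofold Liouvillian exceptional point with winding numbers ±1/2, a feature that has been attributed to information backflow. We determine the relation between spectral topology and backflow for any number of pseudomodes. With $N-1$ pseudomodes of equal width, every braid $b$ on $N$ strands occurs together with its mirror image, and so does every pair of opposite rational winding numbers. A generic loop with braid $b$ contains at least $\ell(b)$ points near which the qubit coherence collapses to zero and revives. Here $\ell(b)$ is the least number of outermost crossings needed to write the braid, and the bound is attained for every braid. Stably Markovian loops realize exactly the braids with $\ell(b)=0$. Thus the winding numbers ±1/2 force backflow with one pseudomode but not with two. Genericity is essential: for $N\ge10$, finely tuned resonant loops realize every braid with no backflow at all.

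---

An open quantum system relaxes at rates set by the spectrum of its Liouvillian. This generator is non-Hermitian, so its eigenvectors can merge at Liouvillian exceptional points (LEPs) [1]. Eigenvalues carried around such degeneracies trace out braids [2], which come in mirror pairs when the spectrum is symmetric under complex conjugation [3].

A reservoir with memory can be included in this picture by means of damped pseudomodes (PMs) [4]. The resulting LEPs were predicted by Lin *et al.* [5] and observed in a superconducting circuit [6]. Zhang *et al.* [7] then encircled the twofold second-order LEP of a qubit with one PM and measured the winding numbers $+1/2$ and $-1/2$ on the same loop. They interpreted this hybrid invariant as an effect that requires information to return to the qubit.

Later work has complicated that interpretation. Second-order exceptional points mark the onset of revivals in the simplest models [5,8]. However, Holst, Blasi and Khandelwal [9] showed that, with several Lorentzians, exceptional curves need not coincide with the boundary of backflow. Topological criteria are known in two neighboring problems. Non-Hermitian winding numbers have been linked to zeros of Loschmidt amplitudes [10], and a point-gap winding prevents a classical stochastic matrix from arising from local Markovian dynamics [11].

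This leaves the question of which spectral topologies make backflow unavoidable. We answer it for the model of Ref. [7] with arbitrarily many PMs. The answer depends on the full braid, and cannot be read from the permutation of the eigenvalues or from their pairwise winding numbers. All results are analytical, and the proofs are in the Supplemental Material.

Consider a qubit coupled to $N-1$ Lorentzian reservoirs of common width $\kappa$, with $N\ge2$. The extended Liouvillian is

$$
\mathcal L\rho=-i(H_{NH}\rho-\rho H_{NH}^\dagger)+\kappa\sum_l b_l\rho b_l^\dagger ,\tag{1}
$$

$$
H_{NH}=\Delta|e\rangle\langle e|+\sum_{l=1}^{N-1}\Big[\big(\omega_l-\tfrac{i\kappa}{2}\big)b_l^\dagger b_l+\Omega_l\big(b_l^\dagger|g\rangle\langle e|+b_l|e\rangle\langle g|\big)\Big].\tag{2}
$$

We fix $\kappa$. The controls are $\Delta$, the frequencies $\omega_1<\dots<\omega_{N-1}$, and the couplings $\Omega_l>0$. The PMs start in the vacuum, so there is at most one excitation. The experiment of Ref. [7] has $N=2$.

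Let $H_1$ be the one-excitation block of $H_{NH}$, and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $-iH_1$. The spectrum of $\mathcal L$ consists of $0$, the two coherence sectors $\{\lambda_j\}$ and $\{\lambda_j^*\}$, and the population sector $\{\lambda_i+\lambda_j^*\}$. The qubit evolves as $\rho_{eg}\to G\rho_{eg}$ and $\rho_{ee}\to|G|^2\rho_{ee}$, where

$$
G(t)=\langle e,0|e^{-iH_1t}|e,0\rangle .\tag{3}
$$

For this channel the two standard notions of Markovianity agree [12]. If $|G|$ is nonincreasing, the evolution from $t'$ to $t>t'$ is amplitude damping with parameter $G(t)/G(t')$, so the dynamics is completely positive (CP) divisible. Otherwise information flows back, because $|G|$ is the trace distance between the states evolved from $(|g\rangle\pm|e\rangle)/\sqrt2$. We write $\mathcal M$ for the set of controls at which $|G|$ is nonincreasing on $t\ge0$.

We first describe the available spectra. The correspondence below is the Hermite–Biehler inverse theorem for a rank-one imaginary part [13], applied to Eq. (2). For exceptional points of full order with rank-one loss, see also Ref. [14].

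**Theorem 1.** *The controls correspond one-to-one, and continuously in both directions, to the multisets $\{\lambda_j\}$ with*

$$
\operatorname{Re}\lambda_j>-\kappa/2,\qquad \sum_j\operatorname{Re}\lambda_j=-(N-1)\kappa/2 .\tag{4}
$$

*If the $\lambda_j$ are distinct, then $G=\sum_ja_je^{\lambda_jt}$ with every $a_j\ne0$. At*

$$
\Delta=0,\qquad \omega_l=-\frac{\kappa}{2N}\cot\frac{\pi l}{N},\qquad \Omega_l=\frac{\kappa}{2N\sin(\pi l/N)},\tag{5}
$$

*there is a twofold LEP of order $N$ with eigenvalue $\lambda_{\rm EP}=-(N-1)\kappa/2N$. This point belongs to $\mathcal M$.*

For $N=2$, Eq. (5) gives the known value $\Omega=\kappa/4$. For $N\ge4$ the detunings are necessary, since resonant Lorentzians give order at most three in this sector [9].

By a *loop* we mean a continuous $2\pi$-periodic family of controls, labelled by $k$, along which the $\lambda_j$ stay distinct. As in Ref. [7], each $k$ specifies a separate time-independent evolution. The $\lambda_j(k)$ form a braid $b\in B_N$, defined up to conjugation, and the $\lambda_j^*(k)$ form its mirror image.

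Given any closed braid of points $\mu_j(k)$ with mean $\bar\mu(k)$, the spectrum

$$
\lambda_j=\lambda_{\rm EP}+\varepsilon(\mu_j-\bar\mu)\tag{6}
$$

satisfies Eq. (4) for small $\varepsilon>0$. Hence every braid occurs arbitrarily close to the LEP (5). The choice $\mu_j=e^{i(pk+2\pi j)/N}$ gives the hybrid winding numbers $\pm p/N$ about $\lambda_{\rm EP}$, for any integer $p$.

To relate the braid to the dynamics, order the strands by increasing real part. The Artin generator $\sigma_{N-1}$ then exchanges the two slowest modes. Define

$$
\ell(b)=\text{the least number of letters }\sigma_{N-1}^{\pm1}\text{ in a word representing a conjugate of }b.\tag{7}
$$

Thus $\ell(b)=0$ exactly when $b$ is conjugate into $B_{N-1}$, meaning that one strand can be pulled free of the rest.

We call a loop *regular* if it is real-analytic and the eigenvalue with the largest real part is unique except at finitely many $k$. Regular loops are dense among all loops. Every analytic loop that permutes the $N$ eigenvalues cyclically is regular.

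We call $k_*$ a *collapse point* if $G(t_n,k_n)=0$ for some sequences $k_n\to k_*$ and $t_n\to\infty$. At such a zero all initial states have become identical. They separate again afterwards, since $G$ is analytic in $t$ and $G(0)=1$. Each zero therefore implies backflow and a divergent time-local decay rate.

**Theorem 2.** *Let $b\in B_N$.*

*(a) Every regular loop with braid $b$ has at least $\ell(b)$ collapse points.*

*(b) Some regular loop with braid $b$ has exactly $\ell(b)$ collapse points.*

*(c) The following are equivalent: $\ell(b)=0$; some regular loop in $\mathcal M$ has braid $b$; some loop in the interior of $\mathcal M$ has braid $b$.*

The mechanism behind (a) is that the late-time phase of $G$ rotates at the frequency of the slowest mode. When another mode becomes the slowest, this frequency jumps, and zeros of $G$ must absorb the growing phase mismatch. This is akin to the accumulation of complex zeros at a change of dominant eigenvalue [15], but here the zeros are needed at real time and real $k$.

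The proof of (a) uses only the expansion $G=\sum_ja_je^{\lambda_jt}$ with analytic data and $a_j\not\equiv0$. It therefore also covers PMs with unequal widths or mutual couplings, provided every strand appears in $G$.

For one PM, $b=\sigma_1^p$ and $\ell(b)=|p|$. Every regular loop with winding numbers $\pm p/2$ thus has at least $|p|$ collapse points, which proves the interpretation of Ref. [7] in that setting. On the loop used there, the collapse point has $\Delta=0$ and $\Omega=0.827\kappa$. The familiar solution

$$
G=e^{-\kappa t/4}\Big(\cos\nu t+\frac{\kappa}{4\nu}\sin\nu t\Big),\qquad \nu^2=\Omega^2-\frac{\kappa^2}{16},
$$

first vanishes there at $\kappa t\approx2.4$.

With two PMs the interpretation fails. The spectra

$$
\lambda_{1,2}=-\frac{9\kappa}{20}\mp\frac{i\kappa}{20}\sqrt\xi,\qquad \lambda_3=-\frac{\kappa}{10},\qquad \xi\in\mathbb C,\quad|\xi|\le\tfrac14,\tag{8}
$$

define a disk of controls whose center is a twofold second-order LEP. Its boundary has the hybrid winding numbers $\pm1/2$, yet the whole disk lies in the interior of $\mathcal M$.

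Conversely, backflow can be forced when no eigenvalues are exchanged. The braid $(\sigma_1\sigma_2^{-1})^3$ has trivial permutation and zero pairwise winding numbers. Its closure is the Borromean rings, from which no component can be split off. Hence $\ell>0$, and every regular loop with this braid shows collapse and revival.

One might expect regularity to be a mere convenience of the proof. In fact, without it the obstruction disappears completely for large $N$.

**Theorem 3.** *For $N\ge10$, every braid in $B_N$ is realized by a piecewise analytic loop lying entirely in $\mathcal M$.*

On parts of these loops, four modes with commensurate frequencies share the smallest decay rate. Their superposition never vanishes, and its phase rotates on average at a frequency that belongs to none of the four. A fifth mode with that frequency can therefore give up or take over the role of the slowest mode without creating a zero. By Theorem 2, such a loop with $\ell(b)>0$ acquires collapse points under suitable arbitrarily small perturbations.

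In conclusion, the braids compatible with stable Markovianity are exactly those with a free strand. For every other braid, $\ell(b)$ is the exact minimum number of collapse points on a regular loop, and these can be sought by measuring the qubit alone. The theorems do not bound the height of the revivals, and we have not determined the smallest $N$ for which Theorem 3 holds.

---

# Supplemental Material

## I. Extended Liouvillian and the inverse spectral problem

This section proves Theorem 1. The operator space splits into four invariant subspaces of $\mathcal L$:

- the span of $|g,0\rangle\langle g,0|$, on which $\mathcal L=0$;
- the operators $|\psi\rangle\langle g,0|$ with $\psi$ a one-excitation vector, on which $\mathcal L$ acts as $-iH_1$;
- the adjoints of these operators;
- the operators $X-(\operatorname{tr}X)|g,0\rangle\langle g,0|$ with $X$ in the one-excitation block, on which $X\mapsto-i(H_1X-XH_1^\dagger)$.

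This gives the spectrum stated in the main text.

Let $H_0$ be the Hermitian part of $H_1$. Because the widths are equal,

$$
H_1+\frac{i\kappa}{2}=H_0+\frac{i\kappa}{2}|e,0\rangle\langle e,0| .
$$

Its eigenvalues $w_j$ satisfy $\lambda_j=-iw_j-\kappa/2$. Equation (4) becomes $\operatorname{Im}w_j>0$ and $\sum_j\operatorname{Im}w_j=\kappa/2$. The characteristic polynomial is

$$
P=R-\frac{i\kappa}{2}Q,\qquad Q(z)=\prod_l(z-\omega_l),\qquad \frac{R(z)}{Q(z)}=z-\Delta-\sum_l\frac{\Omega_l^2}{z-\omega_l},\tag{S1}
$$

where $R(z)=\det(z-H_0)$.

Since $P(\omega_l)=-\Omega_l^2Q'(\omega_l)\ne0$, every root $w$ of $P$ solves $R/Q=i\kappa/2$. Taking imaginary parts gives

$$
\operatorname{Im}w\,\Big(1+\sum_l\frac{\Omega_l^2}{|w-\omega_l|^2}\Big)=\frac\kappa2 ,
$$

so $\operatorname{Im}w>0$. The trace gives the sum rule.

Conversely, take $w_j$ satisfying both conditions. Write $\prod_j(z-w_j)=R-(i\kappa/2)Q$ with real polynomials $R$ and $Q$. The sum rule makes $Q$ monic of degree $N-1$. On the real axis, the phase $\theta(x)=\sum_j\arg(x-w_j)$ increases from $-N\pi$ to $0$, with

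$$
\theta'(x)=\sum_j\frac{\operatorname{Im}w_j}{|x-w_j|^2}>0 .
$$

Hence $Q$ has $N-1$ simple real zeros $\omega_l$, located where $\sin\theta=0$. Since $R/Q=-(\kappa/2)\cot\theta$, its partial fraction expansion has the form (S1), with

$$
\Omega_l^2=\frac{\kappa}{2\theta'(\omega_l)}>0,\qquad \Delta=\sum_j\operatorname{Re}w_j-\sum_l\omega_l .\tag{S2}
$$

These controls are unique. They depend real-analytically on the coefficients of $P$, because the zeros of $Q$ are simple.

The $ee$ element of the resolvent is $Q/P$. For distinct roots this gives $a_j=Q(w_j)/P'(w_j)$, which is nonzero because $Q$ has only real zeros. An eigenvector satisfies $c_l=\Omega_lc_e/(w-\omega_l)$, so each eigenvalue has a single Jordan block.

Now put all $w_j=iy$, with $y=\kappa/2N$. Then $\omega_l=-y\cot(\pi l/N)$ and $\theta'(\omega_l)=N\sin^2(\pi l/N)/y$, which gives Eq. (5). Here $i\kappa Q=(z+iy)^N-(z-iy)^N$. Taking the residue of $e^{-izt}Q/P$ yields

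$$
G=e^{\lambda_{\rm EP}t}L(t),\qquad L(t)=\frac1N\sum_{m=0}^{N-1}\binom N{m+1}\frac{(\kappa t/N)^m}{m!}=\frac1NL^{(1)}_{N-1}(-\kappa t/N).\tag{S3}
$$

The Laguerre polynomial $L^{(1)}_{N-1}$ has only positive zeros, so $L'/L$ is strictly decreasing on $t\ge0$. Also $L'(0)/L(0)=-\lambda_{\rm EP}$. Therefore

$$
\lambda_{\rm EP}+L'/L\ \text{ vanishes at }t=0\text{ and is strictly decreasing.}\tag{S4}
$$

In particular the LEP lies in $\mathcal M$. ∎

## II. Zeros forced by a change of the slowest mode

**Lemma 1.** *Let $F(t,k)=\sum_ja_j(k)e^{\lambda_j(k)t}$ be a finite sum, with $a_j$ and $\lambda_j$ analytic near $k=0$ and no $a_j$ identically zero. Suppose that $\lambda_-$ has strictly the largest real part for small $k<0$, and $\lambda_+$ for small $k>0$. If $\lambda_+(0)\ne\lambda_-(0)$, then $F$ has real zeros $(t_n,k_n)$ with $t_n\to\infty$ and $k_n\to0$.*

*Proof.* After subtracting a real constant from all exponents, we may assume

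$$
\operatorname{Re}\lambda_\pm(0)=\max_j\operatorname{Re}\lambda_j(0)=0 .
$$

Then $\nu=\operatorname{Im}[\lambda_+(0)-\lambda_-(0)]\ne0$. Extend the data holomorphically to a disk about $0$ on which the $a_j$ are bounded and $|\lambda_j'|\le C$. Take a small $\eta>0$ with $a_\pm(\pm\eta)\ne0$. Below, $O(1)$ terms may depend on $\eta$ and $T_0$ but not on $T$.

Suppose that $F$ has no zero in $[T_0,\infty)\times[-\eta,\eta]$. Then the total change of $\arg F$ around the rectangle $[T_0,T]\times[-\eta,\eta]$ is zero.

The side $t=T_0$ contributes $O(1)$. On the sides $k=\pm\eta$ we have $F=a_\pm e^{\lambda_\pm t}[1+o(1)]$. Their combined contribution therefore has modulus at least $(|\nu|-2C\eta)T-O(1)$.

For the side $t=T$ we use Backlund's method [16]. Choose $\chi$ so that $e^{i\chi}F(T,\eta)>0$, and put

$$
f(k)=\tfrac12\big[e^{i\chi}F(T,k)+e^{-i\chi}F(T,k^*)^*\big].
$$

This function is holomorphic and equals $\operatorname{Re}(e^{i\chi}F)$ for real $k$. On $|k-\eta|\le2\eta$ we have $\ln|f|\le3C\eta T+O(1)$, while $\ln f(\eta)\ge-C\eta T-O(1)$. By Jensen's formula, the number $n$ of zeros of $f$ in $[0,\eta]$ obeys

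$$
n\ln2\le4C\eta T+O(1).
$$

Between these zeros $e^{i\chi}F$ stays in a half-plane. Its argument therefore changes by at most $\pi(n+1)$ on $[0,\eta]$. The same bound holds on $[-\eta,0]$.

Dividing by $T$ and letting $T\to\infty$ gives $|\nu|\le(2+8\pi/\ln2)C\eta$. This is false for small $\eta$, whatever $T_0$ is. ∎

*Proof of Theorem 2(a).* Call $k_*$ a *handover* if the slowest strands just before and just after $k_*$ differ. A regular loop has finitely many handovers, say $m$. Each is a collapse point by Lemma 1, so it suffices to show that $m\ge\ell(b)$.

Take $\varepsilon$ smaller than half the least distance between eigenvalues on the loop. On each closed arc between consecutive handovers, move the slowest strand to the right by $\varepsilon$. Just outside that arc, let its displacement decrease strictly to zero over a short interval. If $m=0$, displace the slowest strand along the whole loop. These displacements preserve the braid.

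The two rightmost strands now cross once at each handover, strictly ahead of all other strands, and nowhere else. A further small perturbation makes the remaining crossings generic. The resulting word contains exactly $m$ letters $\sigma_{N-1}^{\pm1}$. ∎

*Proof of Theorem 2(b).* Draw a word attaining $\ell(b)$ as a smooth closed braid $\mu_j(k)$ whose real parts cross transversally, one pair at a time. Approximate the coefficients of $\prod_j(z-\mu_j)$ in $C^1$ by trigonometric polynomials, which preserves the crossings. Equation (6) and Theorem 1 then give a regular loop.

Its slowest mode is unique except at $\ell(b)$ handovers. Near any other $k$, one nonzero term dominates $G$ uniformly at late times. So the handovers are the only collapse points. ∎

We also verify the two facts about regularity quoted in the main text. On an analytic loop, each function $\operatorname{Re}(\lambda_i-\lambda_j)$ is analytic on the real line. The loop is therefore regular unless one of these functions vanishes identically.

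Any loop can be approximated by a trigonometric polynomial in the controls. By Theorem 1, a small constant shift of the controls then makes all real parts distinct at $k=0$. Hence regular loops are dense.

Next, suppose that the permutation is an $N$-cycle and that $\operatorname{Re}\lambda_i\equiv\operatorname{Re}\lambda_j$ for some $i\ne j$. Write $\lambda_j(k)=\lambda_i(k+2\pi q)$. The function $\operatorname{Im}[\lambda_i(k+2\pi q)-\lambda_i(k)]$ never vanishes, so it has constant sign. But its sum over $N$ successive shifts by $2\pi q$ is zero, a contradiction.

## III. Braids with stably Markovian dynamics

We use the following sufficient condition. Related weak-memory conditions, which ensure that the propagator is invertible, appear in Ref. [17].

**Lemma 2.** *Let $\Omega^2=\sum_l\Omega_l^2$ and $d=\max_l|\omega_l-\Delta|$. If*

$$
16\,\Omega^2/\kappa^2+2d/\kappa<1,\tag{S5}
$$

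*then the controls lie in the interior of $\mathcal M$.*

*Proof.* While $G\ne0$, write the PM amplitudes as $c_l=-i\Omega_ly_lG$, and put $v=\sum_l\Omega_l^2y_l$. The Schrödinger equation gives

$$
\dot G/G=-i\Delta-v,\qquad \dot y_l=1-\big[\kappa/2+i(\omega_l-\Delta)-v\big]y_l,\qquad y_l(0)=0 .
$$

Let $p_l=\operatorname{Re}y_l-\kappa|y_l|^2/4$. The condition $p_l\ge0$ describes the disk with diameter $[0,4/\kappa]$. If all $y_l$ lie in this disk, then $|y_l|\le4/\kappa$, $|\operatorname{Im}y_l|\le2/\kappa$ and $|v|\le4\Omega^2/\kappa$. If in addition $p_l=0$, substitution gives

$$
\dot p_l=1-\operatorname{Re}(vy_l^*)+(\omega_l-\Delta)\operatorname{Im}y_l\ \ge\ 1-\frac{16\Omega^2}{\kappa^2}-\frac{2d}{\kappa}>0 .
$$

So no $y_l$ can leave the disk. Then $v$ stays bounded, and $G$ never vanishes. Finally, $\partial_t\ln|G|=-\operatorname{Re}v\le0$. Since (S5) is an open condition, the point is interior. ∎

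*Proof of Theorem 2(c).* In $\mathcal M$ the function $G$ has no zeros on $t\ge0$. A regular loop in $\mathcal M$ thus has $\ell(b)=0$ by part (a). A loop in the interior of $\mathcal M$ can be approximated by a regular loop in $\mathcal M$ with the same braid, so it too has $\ell(b)=0$.

Conversely, let $b$ be conjugate to $b'\in B_{N-1}$. Represent $b'$ by an analytic closed braid $m_1(k),\dots,m_{N-1}(k)$ in the upper half-plane, and set

$$
w_j=\varepsilon m_j\quad(j<N),\qquad w_N=\frac{i\kappa}{2}-i\varepsilon\sum_j\operatorname{Im}m_j .
$$

For small $\varepsilon$ this is an admissible spectrum in which $\lambda_N$ is always strictly the slowest. The loop is therefore regular and has braid $b$.

As $\varepsilon\to0$, we have $P\to z^{N-1}(z-i\kappa/2)$ uniformly in $k$, so $R\to z^N$. Since $R$ is the characteristic polynomial of the Hermitian matrix $H_0$, it follows that $\|H_0\|\to0$. Thus (S5) holds on the whole loop for small $\varepsilon$. ∎

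For the example (8), take $\kappa=1$. Expanding $P$ gives

$$
R=z^3-\frac{17+\operatorname{Re}\xi}{400}\,z-\frac{\operatorname{Im}\xi}{1000},\qquad Q=z^2+\frac{\operatorname{Im}\xi}{200}\,z-\frac{1+\operatorname{Re}\xi}{500}.
$$

From $R$ we obtain $\operatorname{tr}H_0=0$ and $\Omega^2\le\frac12\operatorname{tr}H_0^2<0.044$. From $Q$ we obtain $|\Delta|\le1/800$ and $|\omega_l|\le1/20+1/800$, so $d<0.06$. The left side of (S5) is therefore below $0.83$ on the entire disk.

## IV. Resonant loops without backflow

This section proves Theorem 3. For a multiset $\mu=\{\mu_1,\dots,\mu_N\}$, let $g$ be the inverse Laplace transform of $1/\prod_j(s-\mu_j)$. Equivalently, $g$ is the convolution of the functions $e^{\mu_j\tau}$ on $\tau\ge0$. Write

$$
g(\tau)=\frac{\tau^{N-1}}{(N-1)!}\,\varphi(\tau),\qquad \varphi(0)=1 .
$$

The function $\varphi$ is entire in $\tau$ and in the $\mu_j$.

Call a compact family of multisets *tame* if, for all its members, $\varphi$ has no zero on $[0,\infty)$ and satisfies $|\varphi^{(r)}|\le C|\varphi|$ there for $1\le r\le N$, with a common constant $C$. We use three elementary facts.

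(i) If there are no zeros, it suffices to prove $|g^{(r)}|\le C|g|$ for $\tau\ge\tau_0$. Compactness handles the interval $[0,\tau_0]$.

(ii) Tameness is preserved by finite unions and by a fixed positive rescaling of $\mu$. It is also preserved by subtracting the mean $\bar\mu$, which multiplies $\varphi$ by $e^{-\bar\mu\tau}$.

(iii) Suppose that every member has a simple point $\mu_N$ strictly to the right of the others. Its residue then dominates $g$ at late times, and $g^{(r)}/g\to\mu_N^r$ uniformly. In this case the absence of zeros implies tameness, and it persists under small changes of $\mu$.

**Lemma 3.** *For a tame family, the controls defined by Eq. (6) lie in $\mathcal M$ for all sufficiently small $\varepsilon$.*

*Proof.* By (ii), assume $\bar\mu=0$. The controls differ from (5) by $O(\varepsilon)$. The resolvent formula gives

$$
G(t)=e^{\lambda_{\rm EP}t}\,q_\varepsilon(\partial_t)\Big[\frac{t^{N-1}}{(N-1)!}\,\varphi(\varepsilon t)\Big],\qquad q_\varepsilon(s)=\prod_l\Big(s+\frac{\kappa}{2N}+i\omega_l\Big).
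$$

At $\varepsilon=0$ this is Eq. (S3). Leibniz's rule and tameness give, for $r=0,1$,

$$
\partial_t^r\big(e^{-\lambda_{\rm EP}t}G\big)=\varphi(\varepsilon t)\big[L^{(r)}(t)+O(\varepsilon)(1+t)^{N-1}\big].
$$

All coefficients of $L$ are positive, so $L\ge c(1+t)^{N-1}$ for some $c>0$. Hence $G\ne0$, and

$$
\dot G/G=\lambda_{\rm EP}+L'/L+O(\varepsilon)\quad\text{uniformly on }t\ge0 .\tag{S6}
$$

At $t=0$, the function $\ln|G|$ always has first derivative $0$ and second derivative $-\Omega^2$. It therefore decreases on a fixed interval $[0,t_0]$ for all controls near (5). For $t\ge t_0$ it decreases by (S4) and (S6), once $\varepsilon$ is small. ∎

It remains to build a tame family containing loops, with a common base point, that generate $B_N$.

**Step 1: a resonant family.** Take the five pairs of points

$$
ij+\delta x_j,\qquad ij+\delta x_j',\qquad j=-2,\dots,2,
$$

together with the $N-10$ points $-K,-2K,\dots$. Here $K$ is large and $\delta>0$ is small. With $a=1/400$, fix

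$$
x_{\pm1}=x_{\pm2}=0,\qquad x'_{\pm2}=-a,\qquad x_1'=-1,\qquad x'_{-1}=-2 .
$$

Only the central pair $x_0,x_0'$ will move. Define

$$
h_j(u)=\int_0^1e^{u[\zeta x_j+(1-\zeta)x_j']}\,d\zeta .
$$

Let $E(u)$ be the sum of the five $h_j$, evaluated with $x_j,x_j'$ replaced by their real parts. Since $h_{-2}=h_2$, the function $S(\vartheta,u)=\sum_j\binom4{j+2}^2e^{ij\vartheta}h_j(u)$ equals

$$
S=36h_0+16(h_1+h_{-1})\cos\vartheta+2h_2\cos2\vartheta+16i(h_1-h_{-1})\sin\vartheta .\tag{S7}
$$

We claim that for some $c>0$ and all real $x_0,x_0'\in[-a,1]$,

$$
|S(\vartheta,u)|\ge c\,E(u)\qquad\text{for all real }\vartheta\text{ and all }u\ge0 .\tag{S8}
$$

For $u\le20$ we have $h_0\ge e^{-1/20}\ge0.95$, and the other $h_j$ are at most $1$. Thus $\operatorname{Re}S\ge34.2-34>0$, while $E$ is bounded.

For $u\ge20$ we have

$$
\frac{h_2}{h_1}=\frac{1-e^{-au}}{a(1-e^{-u})}\in[19,400],\qquad \frac{h_{-1}}{h_1}=\frac{1+e^{-u}}2\in\Big[\frac12,\frac23\Big],
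$$

where we used $1-e^{-1/20}\ge1/21$. The normalized vector $(h_j)/E$ therefore lies in the compact set defined by

$$
h_j\ge0,\qquad \sum_jh_j=1,\qquad 19h_1\le h_2=h_{-2}\le400h_1,\qquad \tfrac12h_1\le h_{-1}\le\tfrac23h_1 .
$$

Expression (S7) has no zero on this set:

- If $h_1=0$, it equals $36$.
- If $h_1>0$ and $\sin\vartheta\ne0$, its imaginary part is nonzero.
- If $h_1>0$ and $\sin\vartheta=0$, it is at least $38h_1-32h_1>0$.

Compactness proves (S8).

The bound persists, with a smaller $c$, for $x_0,x_0'=-a/2\pm\xi$ with complex $|\xi|\le\xi_0$, provided $\xi_0\le a/4$ is small enough. Indeed, $h_0=e^{-au/2}\sinh(\xi u)/(\xi u)$ differs from its value at $\xi=0$ by at most $|\xi|ue^{-au/4}$. This is $O(|\xi|)\,h_1$, because $h_1\ge1/(1+u)$. The same estimate applies to the change in $E$.

**Step 2: this family is tame.** Let $\alpha,\alpha'$ be the points of pair $j$, labelled so that $\operatorname{Re}\alpha'\le\operatorname{Re}\alpha$. Put $\beta_j(s)=(s-\alpha)(s-\alpha')/\prod_n(s-\mu_n)$. The pair contributes to $g$ the amount

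$$
\beta_j(\alpha)\,\tau e^{ij\tau}h_j(\delta\tau)+\frac{\beta_j(\alpha)-\beta_j(\alpha')}{\alpha-\alpha'}\,e^{\alpha'\tau},\tag{S9}
$$

with the quotient read as a derivative if $\alpha=\alpha'$. The second term is $O(E(\delta\tau))$, and so are the contributions of the points $-K,-2K,\dots$.

Since $\prod_{l\ne j}[i(j-l)]^{-2}=\binom4{j+2}^2/24^2$, we have

$$
\beta_j(\alpha)=A\Big[\binom4{j+2}^2+O(K^{-1})+O_K(\delta)\Big],\qquad A^{-1}=24^2\prod_{n=1}^{N-10}nK .
$$

Here $O_K$ denotes a bound whose constant may depend on $K$. Therefore

$$
\frac{g(\tau)}{A\tau}=S(\tau,\delta\tau)+\big[O(K^{-1})+O_K(\delta+\tau^{-1})\big]E(\delta\tau).\tag{S10}
$$

Choose $K$ large, then $\tau_0\ge1$ large, and then $\delta$ small. By (S8), $|g|\ge cA\tau E/2$ for $\tau\ge\tau_0$. Replacing $\beta_j(s)$ by $s^r\beta_j(s)$ in (S9) shows that $g^{(r)}=O(\tau E)$ there. This gives the derivative bounds.

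For $\tau\le\tau_0$, first set $\delta=0$. The inverse transform of $1/[s(s^2+1)(s^2+4)]$ is $(1-\cos\tau)^2/6$. So $g$ is the convolution of two copies of this function with $N-10$ positive exponentials. It follows that $\varphi>0$ on $[0,\tau_0]$. By continuity, $\operatorname{Re}\varphi>0$ there for all small $\delta$, and the family is tame by (i).

**Step 3: pulling one point out.** Take $x_0'=-a/2-\xi_0$ and $x_0=1$, and call the resulting function $g_*$. Convexity gives $h_0\ge1$, so

$$
\operatorname{Re}S\ge36h_0-34\ge2h_0\ge2E/5 .
$$

We may assume $c\le2/5$ in (S8). Step 2 then gives $\operatorname{Re}g_*>0$ for all $\tau>0$.

Now move the point at $\delta$ to any real position $x\ge\delta$, keeping the others fixed. The identity $(s-\delta)/(s-x)=1+(x-\delta)/(s-x)$ gives

$$
g(\tau)=g_*(\tau)+(x-\delta)\int_0^\tau e^{x(\tau-\tau')}g_*(\tau')\,d\tau' .
$$

So $\operatorname{Re}g>0$ for $\tau>0$. By (iii), any bounded segment of this motion is tame.

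Let $D$ be a closed disk about $0$ that contains the other $N-1$ points in its interior. For large fixed $x$, the family in which those points range freely over $D$ is also tame. To see this, divide all points by $x$. The family then lies close to $\{1,0,\dots,0\}$, for which $g>0$, and (ii) and (iii) apply.

**Step 4: generating the braid group.** Take as base point the configuration reached in Step 3, with one point at this large $x$. Loops of the other points inside $D$ give the subgroup $B_{N-1}$.

One more loop is obtained as follows.

1. Move the outer point back along the real axis to $\delta(-a/2+\xi_0)$.
2. Exchange it with its partner by setting $x_0,x_0'=-a/2\pm\xi_0e^{i\chi}$, with $0\le\chi\le\pi$.
3. Move the partner out along the real axis to $x$.

All $N$ points stay distinct during this motion. The loop is a half twist along a segment that enters $D$ once and meets no other point. It is therefore conjugate to $\sigma_{N-1}^{\pm1}$ by an element of $B_{N-1}$, and together with $B_{N-1}$ it generates $B_N$.

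All these loops can be taken piecewise analytic. They lie in a finite union of tame families, which is tame by (ii). For small $\varepsilon$, Lemma 3 maps every concatenation of them into $\mathcal M$, and Eq. (6) preserves its braid. ∎
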